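\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{Bias Correction with the Delete-$1$ Jackknife:\\ A Short Proof of the Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiao and Han on the bias of the delete-$1$ $r$-jackknife for estimating $f(p)$ in the binomial model, where $f$ has $s$ bounded derivatives. The proof covers all $r\ge1$ and $s\ge0$. We write the jackknife as a power of the one-step operator of a random walk, and apply Taylor's formula of order at most two to each factor. The argument needs no tail bounds, no estimates of binomial probabilities and no case distinctions in $p$, and it applies to every distribution on $[0,1]$. The matching lower bound for $s\le 2r-2$ follows from evaluating the jackknife on a cosine. We also prove the remaining lower bounds, one of which requires a small correction to its statement.
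\end{abstract}

\section{Introduction}

The jackknife reduces the bias of an estimator by combining its values at several sample sizes~\cite{Quenouille,SGO}. It remains a standard tool in functional estimation; see~\cite{Koltchinskii,LSMDW} for recent uses in high dimensions and~\cite{CK} for an overview. Its usual justification is an expansion of the bias in powers of $1/n$. For the delete-$1$ jackknife this justification is incomplete, because the coefficients grow with $n$ and multiply the remainder of the expansion.

The difficulty already appears in the binomial model $n\cdot\hat p_n\sim\mathsf{B}(n,p)$. Suppose that $f''$ is continuous, and let $g(z)=f(p+z)-f(p)-f'(p)z$. The bias of the ordinary jackknife estimator of $f(p)$ is
\begin{align}\label{eqn.example}
n\,\EE_p\, g(\hat p_n-p)-(n-1)\,\EE_p\, g(\hat p_{n-1}-p).
\end{align}
Each term may be of order one, yet their difference is $O(1/n)$. Jiao and Han~\cite{JH} determined the extent of this cancellation for jackknives of every order and functions of every integer smoothness. Their proof is long, and rests on fine estimates for the binomial distribution. We know of no other proof in the literature.

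In this paper we obtain the cancellation by treating the sample size as a second variable. Let $S_n=n(\hat p_n-p)$ and $G(x,y)=y\,g(x/y)$. Then~\eqref{eqn.example} is the expected change of $G$ during one step of the random walk $(S_n,n)$. The step has mean zero in $x$, so this change is governed by
\begin{align}
\partial_yG=g(z)-zg'(z)=O(z^2),\qquad \partial_x^2G=g''(z)/y,\qquad z=x/y.
\end{align}
Both are $O(1/n)$ on average. A jackknife of higher order is handled by iterating the same step.

\emph{Notation:} We write $\|\cdot\|$ for the supremum norm on $[0,1]$, and $a\lesssim_\gamma b$ if $a\le Cb$ for a constant $C$ depending only on $\gamma$. The backward difference in $n$ is $\Delta^k\phi(n)=\sum_{j=0}^k(-1)^j\binom kj\phi(n-j)$. The parameters $r\ge1$, $s\ge0$ and $n\ge r$ are integers, and we abbreviate
\begin{align}\label{eqn.km}
k=r-1,\qquad m=n-k,\qquad\text{so that}\quad n/r\le m\le n.
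\end{align}
The observations $X_1,X_2,\ldots$ are i.i.d.\ $\mathsf{Bern}(p)$, and $\hat p_l$ is the mean of the first $l$ of them. We put $Y_i=X_i-p$, $S_l=Y_1+\cdots+Y_l$ and $Z_l=S_l/l=\hat p_l-p$.

\subsection{The delete-$1$ jackknife}

The estimator and the function classes are those of~\cite{JH}.

\begin{definition}[Delete-$1$ $r$-jackknife]
For $l\le n$, let $U_l$ be the average of $f(l^{-1}\sum_{i\in I}X_i)$ over all $l$-element sets $I\subset\{1,\ldots,n\}$. The delete-$1$ $r$-jackknife is
\begin{align}
\hat f_r=\sum_{j=0}^k\lambda_jU_{n-j},\qquad \lambda_j=\frac{(-1)^j(n-j)^k}{j!\,(k-j)!}.
\end{align}
\end{definition}

\begin{condition}[Condition $D_s$]
A measurable function $f:[0,1]\to\bR$ satisfies condition $D_0$ with parameter $L$ if $\|f\|\le L$. For $s\ge1$, it satisfies condition $D_s$ with parameter $L$ if $f^{(s-1)}$ is absolutely continuous and $|f^{(i)}|\le L$ for $0\le i\le s$. For $i=s$ the bound is only required almost everywhere.
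\end{condition}

Our main purpose is to prove the following result, which is~\cite[Theorem 3]{JH}.

\begin{theorem}\label{thm.upper}
If $f$ satisfies condition $D_s$ with parameter $L$, then for all $n\ge r$,
\begin{align}
\|\EE_p\hat f_r-f(p)\|\lesssim_{r,s}L\cdot
\begin{cases}
n^{r-s-1}&\text{if }0\le s\le 2r-2;\\
n^{-(r-\frac12)}&\text{if }s=2r-1;\\
n^{-r}&\text{if }s\ge 2r.
\end{cases}
\end{align}
\end{theorem}

This is the central theorem proved in~\cite{JH}. That paper also treats jackknives with bounded coefficients, by citing the approximation theorems of~\cite{DT,Totik}, as well as the bootstrap and Taylor series. We do not revisit those parts.

\begin{remark}[Relation to earlier work]
The proof in~\cite{JH} decomposes the Taylor remainder of $f$ into truncated powers. It then bounds the differences in $n$ of $\EE_p(\hat p_n-t)_+^{s-1}$, pointwise in $p$ and $t$, in four regimes~\cite[Lemma 5]{JH}. That step uses multinomial expansions, Chernoff bounds, Stirling's formula and an analysis of the sample paths that cross $t$. The bounds are combined by a discrete product rule and integrated over $t$. Lemma~\ref{lemma.key} below replaces all of these steps.

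From~\cite{JH} we keep the finite difference form of the bias, the use of nested samples, and the separate treatment of the Taylor polynomial. Expanding one centered summand at a time is the idea of Lindeberg~\cite{Lindeberg}, put in operator form by Trotter~\cite{Trotter}. The fact that one difference in $n$ corresponds to two derivatives of $f$ is also visible in the classical formula for the difference of consecutive Bernstein polynomials~\cite{Arama}. What we add is the passage to the function $y^kg(x/y)$. In these variables the one-step operator is translation invariant, so its expansion can be raised to the $k$-th power with no error terms.
\end{remark}

\begin{remark}[Other distributions]
Our proof of Theorem~\ref{thm.upper} uses only that the $Y_i$ are i.i.d., centered and bounded by one. For Borel $f$, the theorem therefore holds with the same constants for i.i.d.\ observations from any distribution on $[0,1]$ with mean $p$.
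\end{remark}

\subsection{Lower bounds}

Every rate in Theorem~\ref{thm.upper} is attained. The next theorem contains~\cite[Theorem 4]{JH}, which concerns $1\le s\le 2r-3$.

\begin{theorem}\label{thm.lower}
Let $r\ge2$ and $s\ge0$. For every $n\ge r$ there is an $f\in C^\infty[0,1]$ with $\|f^{(i)}\|\le1$ for $0\le i\le s$ and
\begin{align}
\|\EE_p\hat f_r-f(p)\|\gtrsim_{r,s}n^{r-s-1}.
\end{align}
\end{theorem}

For larger $s$, a single function works for all large $n$.

\begin{theorem}\label{thm.fixed}
If $s\in\{2r-2,2r-1\}$, there is a function $f$ satisfying condition $D_s$ with parameter $1$ such that
\begin{align}\label{eqn.liminf}
\liminf_{n\to\infty}n^{s/2}\,\|\EE_p\hat f_r-f(p)\|>0.
\end{align}
The polynomial $f(x)=x^{r+1}/(r+1)!$, which satisfies every condition $D_s$ with parameter $1$, has $\|\EE_p\hat f_r-f(p)\|\gtrsim_r n^{-r}$ for all $n\ge r$.
\end{theorem}

\begin{remark}[A correction]
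In~\cite[Theorem 5]{JH}, the bound~\eqref{eqn.liminf} is asserted for a fixed $f\in C^s[0,1]$. No such function exists. Indeed, given $f\in C^s[0,1]$ and $\epsilon>0$, the Weierstrass theorem applied to $f^{(s)}$ gives a polynomial $P$ such that $f-P$ satisfies condition $D_s$ with parameter $\epsilon$. By Theorem~\ref{thm.upper}, the bias for $f-P$ is $\lesssim_r\epsilon n^{-s/2}$ and the bias for $P$ is $O(n^{-r})$. The bias for $f$ is thus $o(n^{-s/2})$. Theorem~\ref{thm.fixed} shows that the assertion is correct with $D_s$ in place of $C^s$.
\end{remark}

Section~\ref{sec.main} states two lemmas, deduces Theorem~\ref{thm.upper} from them, and proves Theorem~\ref{thm.lower}. Appendix~\ref{sec.aux} records two classical facts. Appendix~\ref{sec.proofs} proves the two lemmas and Theorem~\ref{thm.fixed}, and Appendix~\ref{sec.auxproofs} proves the classical facts. No result of~\cite{JH} is assumed.

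\section{Jackknife bias correction}\label{sec.main}

Fix $p\in[0,1]$. For a function $g$ whose domain contains $[-p,1-p]$, define
\begin{align}\label{eqn.J}
J_n[g]=\sum_{j=0}^k\lambda_j\,\EE_p\,g(Z_{n-j})=\frac1{k!}\,\Delta^k\big(n^k\,\EE_p\,g(Z_n)\big).
\end{align}
Then $\EE_p\hat f_r=J_n[f(p+\cdot)]$. None of the implied constants below depends on $p$.

\subsection{Theorem~\ref{thm.upper}}

We expand $f$ around $p$. The first lemma handles the Taylor polynomial, and is the textbook property of the jackknife.

\begin{lemma}\label{lemma.poly}
We have $J_n[1]=1$, and $|J_n[z^u]|\lesssim_{r,u}n^{-r}$ for every integer $u\ge1$.
\end{lemma}

The second lemma handles the remainder. If $|g(z)|\le|z|^q$, the triangle inequality gives $|J_n[g]|\lesssim_{r,q}n^{k-q/2}$. The lemma says that each of the first $2k$ derivatives of $g$ gains a further factor $n^{-1/2}$.

\begin{lemma}\label{lemma.key}
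Let $q,w$ be integers with $0\le w\le\min\{q,2k\}$. Suppose that $g\in C^w(\bR)$ satisfies
\begin{align}\label{eqn.hyp}
|g^{(i)}(z)|\le M|z|^{q-i},\qquad z\in\bR,\quad 0\le i\le w,
\end{align}
where $0^0=1$. Then
\begin{align}
|J_n[g]|\lesssim_{r,q}M\,n^{k-(q+w)/2}.
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
The case $s=0$ follows from $\sum_j|\lambda_j|\le(2n)^k$, and the case $s>2r$ follows from the case $s=2r$. For $1\le s\le2r$, Taylor's formula gives
\begin{align}
f(p+z)=f(p)+\sum_{u=1}^{s-1}\frac{f^{(u)}(p)}{u!}z^u+g(z),\qquad
g(z)=\int_0^z\frac{(z-t)^{s-1}}{(s-1)!}\,\eta(t)\,dt,
\end{align}
where $\eta(t)=f^{(s)}(p+t)$ on $[-p,1-p]$. We set $\eta=0$ elsewhere, which defines $g$ on $\bR$.

Let $g_\epsilon$ be defined like $g$, with $\eta(t)$ replaced by the average of $\eta$ over $[t,t+\epsilon]$. These averages are continuous, are bounded by $L$, and converge to $\eta$ in $L^1$. Hence $g_\epsilon\in C^s(\bR)$, $|g_\epsilon^{(i)}(z)|\le L|z|^{s-i}$ for $0\le i\le s$, and $g_\epsilon\to g$ uniformly on $[-1,1]$. Apply Lemma~\ref{lemma.key} to $g_\epsilon$ with $q=s$ and $w=\min\{s,2k\}$, and let $\epsilon\to0$. Together with Lemma~\ref{lemma.poly}, this gives
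\begin{align}
|\EE_p\hat f_r-f(p)|\lesssim_{r,s}L\big(n^{-r}+n^{k-(s+\min\{s,2k\})/2}\big).
\end{align}
The last exponent equals $r-s-1$ for $s\le2r-2$, and $-s/2$ for $s\in\{2r-1,2r\}$. In both cases it is at least $-r$, and the theorem follows.
\end{proof}

\subsection{Theorem~\ref{thm.lower}}

We choose $f$ so that $\EE_pf(\hat p_{n-j})$ alternates in sign with $j$, as $\lambda_j$ does. Then nothing cancels in~\eqref{eqn.J}.

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Take $p=1/2$ and $g(z)=\cos(2\pi nz)$. Since $Y_i=\pm1/2$ with equal probabilities,
\begin{align}
\EE_p\,g(Z_{n-j})=\cos^{n-j}\Big(\frac{\pi n}{n-j}\Big)=(-1)^{n-j}\cos^{n-j}\Big(\frac{\pi j}{n-j}\Big).
\end{align}
If $n\ge3k$, the last cosine is nonnegative for $0\le j\le k$. Keeping only the term $j=0$, we get
\begin{align}
|J_n[g]|=\sum_{j=0}^k|\lambda_j|\cos^{n-j}\Big(\frac{\pi j}{n-j}\Big)\ge\frac{n^k}{k!}\ge3.
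\end{align}
Thus $|J_n[g]-g(0)|\ge n^k/(2\cdot k!)$, and $f(x)=(2\pi n)^{-s}g(x-1/2)$ has the required properties.

For the finitely many $n$ with $r\le n<3k$, take $f(x)=e^{x-1}$. Its bias is not identically zero, because $\EE_p\hat f_r$ is a polynomial in $p$.
\end{proof}

\appendices

\section{Auxiliary lemmas}\label{sec.aux}

Both lemmas are classical. For the first, compare~\cite[Chap.~10, Thm.~1.1]{DL}.

\begin{lemma}[Central moments]\label{lemma.moments}
For all integers $u,l\ge1$,
\begin{align}\label{eqn.moments}
\EE_pZ_l^u=\sum_{\rho=\lceil u/2\rceil}^{u-1}a_{u,\rho}\,l^{-\rho},\qquad \EE_p|Z_l|^u\lesssim_ul^{-u/2},
\end{align}
where the $a_{u,\rho}$ do not depend on $l$ and $|a_{u,\rho}|\lesssim_u1$. Moreover, $a_{2r,r}=(2r-1)!!\,(\EE_pY_1^2)^r$.
\end{lemma}

\begin{lemma}[Differences of powers]\label{lemma.powers}
For every integer $\rho\ge0$ there is a $\xi_\rho\in[m,n]$ such that
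\begin{align}
\frac1{k!}\,\Delta^kn^{k-\rho}=\binom{k-\rho}{k}\xi_\rho^{-\rho}.
\end{align}
The binomial coefficient equals $1$ for $\rho=0$, vanishes for $1\le\rho\le k$, and equals $(-1)^k$ for $\rho=r$.
\end{lemma}

\section{Proofs of main theorems and lemmas}\label{sec.proofs}

\subsection{Proof of Lemma~\ref{lemma.poly}}

By~\eqref{eqn.J} and Lemmas~\ref{lemma.moments} and~\ref{lemma.powers}, we have $J_n[1]=1$ and, for $u\ge1$,
\begin{align}\label{eqn.monomial}
J_n[z^u]=\sum_{\rho=\lceil u/2\rceil}^{u-1}a_{u,\rho}\binom{k-\rho}{k}\xi_\rho^{-\rho}.
\end{align}
Only the terms with $\rho\ge r$ can be nonzero, and $\xi_\rho\ge n/r$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lemma.key}}

\subsubsection{The jackknife as a power of one operator}
Let $Y$ have the law of $Y_1$. For continuous $F$ on the half-plane $H=\bR\times(0,\infty)$, define
\begin{align}
QF(x,y)=\EE F(x+Y,y+1)-F(x,y).
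\end{align}
By independence, $\EE_p\,QF(S_l,l)=\EE_pF(S_{l+1},l+1)-\EE_pF(S_l,l)$. Put
\begin{align}
G(x,y)=y^kg(x/y)\in C^w(H).
\end{align}
Since $G(S_l,l)=l^kg(Z_l)$, iterating $k$ times and comparing with~\eqref{eqn.J} gives
\begin{align}\label{eqn.power}
k!\,J_n[g]=\EE_p\,Q^kG(S_m,m).
\end{align}

\subsubsection{Expansion of each factor}
Split the increment in $QF$ at the point $(x,y+1)$, and apply Taylor's formula to each part. For $\nu\in\{1,2\}$ and $F\in C^\nu(H)$, this gives the exact identity
\begin{align}\label{eqn.onestep}
QF=A\,\partial_yF+B_\nu\,\partial_x^\nu F,
\end{align}
where
\begin{align}
AF(x,y)=\int_0^1F(x,y+t)\,dt,\qquad
B_\nu F(x,y)=\EE\Big[Y^\nu\int_0^1(1-t)^{\nu-1}F(x+tY,y+1)\,dt\Big].
\end{align}
For $\nu=2$ the linear term is absent because $\EE Y=0$. Each of $Q,A,B_1,B_2$ integrates the translates of $F$ against a fixed signed measure on $[-1,1]\times[0,1]$ of total variation at most $2$. These operators therefore preserve each class $C^i(H)$, and commute with one another and with differentiation.

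Since $w\le2k$, we can write $w=\nu_1+\cdots+\nu_k$ with $\nu_i\in\{0,1,2\}$. In $Q^k$, leave the $i$-th factor unchanged if $\nu_i=0$, and otherwise replace it by~\eqref{eqn.onestep} with $\nu=\nu_i$. Multiplying out, we find that $Q^kG(x,y)$ is a sum of at most $2^k$ terms of the form
\begin{align}\label{eqn.term}
\int\partial_x^a\partial_y^bG(x+\alpha,y+\beta)\,\mu(d\alpha,d\beta),\qquad a+b\le w\le a+2b.
\end{align}
Here $\mu$ is a signed measure on $[-k,k]\times[0,k]$, independent of $(x,y)$, of total variation at most $2^k$. The two inequalities hold because a replaced factor contributes either $(\nu_i,0)$ or $(0,1)$ to $(a,b)$, and has $1\le\nu_i\le2$. The first inequality ensures that all the derivatives exist. The second will give the rate.

\subsubsection{The size of each term}
Write $z=x/y$. We have $\partial_x^aG=y^{k-a}g^{(a)}(z)$ and $\partial_yz=-z/y$. By induction on $b$, the function $\partial_x^a\partial_y^bG$ is a linear combination of $y^{k-a-b}z^jg^{(a+j)}(z)$, $0\le j\le b$, with coefficients depending only on $k,a,b$. Hence~\eqref{eqn.hyp} gives
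\begin{align}
|\partial_x^a\partial_y^bG(x,y)|\lesssim_rM\,y^{k-a-b}\,|z|^{q-a}.
\end{align}
At the points $(S_m+\alpha,m+\beta)$ we have $n/r\le y\le n$ and $|z|\le|Z_m|+k/m$. By Lemma~\ref{lemma.moments}, the contribution of~\eqref{eqn.term} to~\eqref{eqn.power} is therefore, in absolute value,
\begin{align}
\lesssim_rM\,n^{k-a-b}\,\EE_p\big(|Z_m|+k/m\big)^{q-a}
\lesssim_{r,q}M\,n^{k-(q+a+2b)/2}\le M\,n^{k-(q+w)/2}.
\end{align}
Summing over the terms proves the lemma.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm.fixed}}

All constants in this proof depend only on $r$. Let $s\in\{2r-2,2r-1\}$. We place a copy of $z^{2r}$ at every dyadic scale, and evaluate the bias at a copy whose width is a large multiple of $n^{-1/2}$.

Fix $\psi\in C^\infty(\bR)$ that is supported in $[-2,2]$ and equals $z^{2r}$ on $[-1,1]$. For $j\ge10$ put $h_j=2^{-j}$ and $p_j=1/2+1/j$. The intervals $I_j=[p_j-3h_j,p_j+3h_j]$ are disjoint and lie in $(1/2,3/4)$. Define
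\begin{align}\label{eqn.bumps}
f(x)=\sum_{j\ge10}h_j^s\,\psi\Big(\frac{x-p_j}{h_j}\Big),\qquad x\in\bR.
\end{align}
This function is smooth away from $1/2$, and $|f^{(i)}|\lesssim h_j^{s-i}$ on $I_j$ for $0\le i\le s$. Since $jh_j\to0$, its derivatives up to order $s$ also exist at $1/2$ and vanish there. A positive multiple of $f$ thus satisfies condition $D_s$ with parameter $1$.

Fix $j$, write $p=p_j$ and $h=h_j$, and let $g(z)=f(p+z)-h^{s-2r}z^{2r}$. Then $g=0$ on $[-h,h]$. If $|z|\ge h$ and $p+z$ lies in the support of the $j'$-th term of~\eqref{eqn.bumps}, then $|z|\ge h_{j'}$, because either $j'=j$ or $p\notin I_{j'}$. For $|z|\ge h$ and $0\le i\le2k\le s$, it follows that
\begin{align}
|g^{(i)}(z)|\lesssim|z|^{s-i}+h^{s-2r}|z|^{2r-i}\lesssim h^{s-2r-1}|z|^{2r+1-i}.
\end{align}
The same bound holds if $f$ is replaced by a partial sum of~\eqref{eqn.bumps} that includes the $j$-th term, and $g$ is then smooth. Apply Lemma~\ref{lemma.key} to these smooth functions with $q=2r+1$ and $w=2k$. Since $J_n$ is a finite combination of point values, we may pass to the limit and obtain
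\begin{align}
|J_n[g]|\le C\,h^{s-2r-1}n^{-r-1/2}.
\end{align}

On the other hand, \eqref{eqn.monomial} gives $J_n[z^{2r}]=(-1)^ka_{2r,r}\,\xi_r^{-r}+O(n^{-r-1})$, and $a_{2r,r}\ge(3/16)^r$. So there is a $c>0$ such that $|J_n[z^{2r}]|\ge cn^{-r}$ for all large $n$, uniformly in $j$. As $f(p)=0$, we conclude that
\begin{align}
|\EE_p\hat f_r-f(p)|\ge h^{s-2r}n^{-r}\Big(c-\frac{C}{h\sqrt n}\Big).
\end{align}
For every large $n$ there is a $j\ge10$ with $2C/c\le h_j\sqrt n<4C/c$. For this $j$ the right side is $\gtrsim n^{-s/2}$, which proves~\eqref{eqn.liminf}.

Finally, let $f(x)=x^{r+1}$. Identity~\eqref{eqn.partition} below, with $W_i=X_i$, shows that $\EE_p\hat p_l^{\,r+1}$ is a polynomial in $1/l$ of degree at most $r$ with constant term $p^{r+1}$. Its coefficient of $l^{-r}$ is a polynomial $\kappa(p)=p+O(p^2)$, whose linear term comes from the partition with one block. By Lemma~\ref{lemma.powers}, the bias equals $(-1)^k\kappa(p)\,\xi_r^{-r}$. Its norm is at least $\|\kappa\|n^{-r}$, and $\|\kappa\|>0$.\hfill$\square$

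\section{Proofs of auxiliary lemmas}\label{sec.auxproofs}

\subsection{Proof of Lemma~\ref{lemma.moments}}

For bounded i.i.d.\ variables $W_i$, expand $(W_1+\cdots+W_l)^u$ and group the terms according to which indices coincide. This gives
\begin{align}\label{eqn.partition}
\EE\Big(\frac1l\sum_{i=1}^lW_i\Big)^u=\sum_{\mathcal P}\frac{l(l-1)\cdots(l-|\mathcal P|+1)}{l^u}\prod_{V\in\mathcal P}\EE W_1^{|V|},
\end{align}
where $\mathcal P$ runs over the partitions of $\{1,\ldots,u\}$. For $W_i=Y_i$, the product over $V$ is at most one in absolute value, and it vanishes if some block is a singleton. Only partitions with $1\le|\mathcal P|\le u/2$ remain, which gives the expansion in~\eqref{eqn.moments}. The bound on $\EE_p|Z_l|^u$ then follows from $\EE_p|Z_l|^u\le(\EE_pZ_l^{2u})^{1/2}$. For $u=2r$, only the $(2r-1)!!$ partitions into pairs contribute to the coefficient of $l^{-r}$.\hfill$\square$

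\subsection{Proof of Lemma~\ref{lemma.powers}}

The function $\phi(t)=t^{k-\rho}$ has $\phi^{(k)}(t)=k!\binom{k-\rho}{k}t^{-\rho}$ for $t>0$. Apply the mean value theorem for integrals to $\Delta^k\phi(n)=\int_{[0,1]^k}\phi^{(k)}(n-t_1-\cdots-t_k)\,dt_1\cdots dt_k$.\hfill$\square$

\end{document}
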